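\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Equal-weight quadratures on the sphere\\ below the Hardin--Sloane count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spherical $t$-design in $S^2$ is conjectured to need about $t^2/2$ points. For large $t$ and each $N\ge 0.368\,t^2$ we construct a well-separated $N$-point set that integrates all polynomials of degree at most $t$, with equal weights, up to an error below any prescribed power of $1/t$. Our constant is within a factor $4/3$ of the best possible one.
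\end{abstract}

\section{Introduction}

This paper is about the number of nodes needed by an equal-weight quadrature of high degree on the sphere. The accepted answer comes from counting equations and unknowns. We will show that this count stops being a barrier as soon as a very small error is allowed.

Let $\mu$ be the rotation invariant probability measure on the unit sphere $S^2\subset\R^3$. For a set $X\subset S^2$ of $N$ points put
$$
e_t(X)=\sup\Big|\frac1N\sum_{x\in X}P(x)-\int_{S^2}P\,d\mu\Big|,
$$
where the supremum is over polynomials $P$ of degree at most $t$ with $|P|\le1$ on $S^2$. The set $X$ is a {\it spherical $t$-design} if $e_t(X)=0$. Write $N(2,t)$ for the least size of such a set. Delsarte, Goethals, and Seidel~\cite{DGS} showed that $N(2,t)\ge t^2/4$, and Yudin~\cite{Y} raised the asymptotic constant to $0.2724\ldots$. The matching order of growth was obtained, in every dimension, by Bondarenko, Radchenko, and Viazovska~\cite{BRV1,BRV2}. For $S^2$ their result reads as follows.

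\medskip\noindent
{\bf Theorem A.} {\it There are constants $C,c>0$ such that for all $t\ge1$ and $N\ge Ct^2$ some spherical $t$-design in $S^2$ has $N$ points with mutual distances at least $cN^{-1/2}$.}
\medskip

What remains is the constant. Xu and Xu~\cite{XX} recently proved that $N(2,t)\le54t^2$. A design is a solution of $(t+1)^2-1$ equations in $2N$ unknowns, and Hardin and Sloane~\cite{HS} conjectured that
\begin{equation}\label{HS}
N(2,t)=\big(\tfrac12+o(1)\big)t^2 .
\end{equation}
The evidence is numerical: computations produce sets with very small residual when $N$ is close to $t^2/2$; see~\cite{HS,W,CM}. We prove that very small residuals occur far below this value.

\begin{theorem}\label{main}
Let $c>\frac{2}{\sqrt3\,\pi}=0.3675\ldots$ and $k\in\N$. For all sufficiently large $t$ and each $N\ge ct^2$ there exists a set $X\subset S^2$ of $N$ points such that
$$
e_t(X)\le t^{-k}\qquad\text{and}\qquad |x-y|\ge 3N^{-1/2}\quad\text{for distinct }x,y\in X .
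$$
\end{theorem}

Near the threshold the equations outnumber the unknowns by more than one third. So \eqref{HS} becomes false if $e_t(X)=0$ is replaced by any polynomially small tolerance. Moreover, no method that tolerates such errors can prove $N(2,t)\ge0.368\,t^2$. We stress that Theorem~\ref{main} does not decide \eqref{HS} itself. Our sets are not claimed to be exact designs, and if \eqref{HS} holds, then for $N$ near the threshold they cannot be corrected to exact ones. We also give no useful estimate of how large $t$ must be.

For the lower bound we use the recent proof that the Cohn--Elkies bound~\cite{CE} is sharp in the plane~\cite{OA}. Our convention is $\widehat f(\zeta)=\int f(z)e^{-2\pi i\zeta\cdot z}dz$.

\medskip\noindent
{\bf Theorem B.} {\it There is a real radial Schwartz function $f$ on $\R^2$ with $f(0)=2/\sqrt3$, $\widehat f(0)=1$, $\widehat f\ge0$, and $f(z)\le0$ for $|z|\ge1$.}
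\medskip

The usual linear programming argument (see~\cite{CCV} for the Euclidean problem in dimensions $8$ and $24$) turns this into the next statement. Its constant is exactly $3/4$ of the one in Theorem~\ref{main}.

\begin{theorem}\label{lower}
If $e_t(X_t)\le t^{-2}$ for all large $t$, then
$\liminf_{t\to\infty}|X_t|/t^2\ge\frac{\sqrt3}{2\pi}=0.2756\ldots$. In particular, this bound holds for $N(2,t)$.
\end{theorem}

Our points lie in rows. Both the step along a row and the distance between rows are smaller than the wavelength $2\pi/t$. The reduced grids of meteorology~\cite{HoS} use such rows with unequal weights. With equal weights there are two obstacles: a single family of rows cannot cover the sphere, and each row must carry an integer number of points. For the first we use integral affine structures with singularities, like those that arise for K3 surfaces~\cite{KS}. For the second we let the rows oscillate slowly through a family of Clark measures~\cite{Cl} and control only averages, in the spirit of convex integration~\cite{G}.

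In Section~\ref{fourier} we reduce Theorem~\ref{main} to a local condition on Fourier transforms. Sections~\ref{atlas} and~\ref{line} deal with the two obstacles. The points are constructed in Section~\ref{proof1}, and Theorem~\ref{lower} is proved in Section~\ref{proof2}.

\section{Application of local Fourier analysis}\label{fourier}

From now on $S$ is a round sphere of radius $R$ with area form $\sigma$. A {\it chart} is a local coordinate system $z=(z_1,z_2)$ with $dz_1\wedge dz_2=\sigma$. The large parameter is an integer $m$, and implied constants never depend on it. We put
$$
\rho=(2/\sqrt3)^{1/2}=1.0745\ldots,
$$
which is the minimal distance of the hexagonal lattice of covolume one, and we fix $\lambda$ with $\rho<\lambda<1.15$.

We need a standard form of the nonstationary phase principle.

\begin{lemma}\label{phase}
Let $-\Delta Y=\kappa Y$ on $S$, where $0\le\kappa\le T^2$ and $T\ge1$. Let $a$ be a smooth function which is $O(1)$ together with each derivative. Let $\Theta$ be real and smooth near $\supp a$, with each derivative of positive order $O(T)$. If $\big||d\Theta|^2-\kappa\big|\ge cT^2$ on $\supp a$, then for every $L$
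$$
\int_S Yae^{i\Theta}\sigma=O(T^{-L})\|Y\|_\infty .
$$
\end{lemma}
\begin{proof}
Put $b=a/(\kappa-|d\Theta|^2)$. Then $(\Delta+\kappa)(be^{i\Theta})=(a-a_1)e^{i\Theta}$, where
$-a_1=2i\langle d\Theta,db\rangle+ib\Delta\Theta+\Delta b$. The left side is orthogonal to $Y$, so we may replace $a$ by $a_1$. The function $a_1$ and each of its derivatives are $O(1/T)$. Repeat this $L$ times.
\end{proof}

Let $\chi$ be a smooth function with compact support in the domain of a chart $z$. For a signed measure $\nu$ write $\widehat{\chi\nu}(\zeta)=\int\chi e^{-2\pi i\zeta\cdot z}d\nu$. We call $\zeta\in\R^2$ {\it slow} if $|\zeta\cdot dz|\le1/\lambda$ at some point of $\supp\chi$. The slow vectors form a compact symmetric set. Suppose that finitely many pairs $(z,\chi)$ with $\sum\chi^2=1$ are given. The local condition is
\begin{equation}\label{slow}
\widehat{\chi\nu}(m\zeta)=O(m^{-M})\quad\text{for each pair $(z,\chi)$ and all slow $\zeta$.}
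\end{equation}

\begin{lemma}\label{test}
Let $\nu=\nu_m$ have bounded total variation and satisfy \eqref{slow}. Let $\Psi=\Psi_m$ be diffeomorphisms of $S$ tending to the identity in $C^\infty$, and let $\lambda_1>\lambda$. Then
$$
\int P\circ\Psi\,d\nu=O(m^{4-M})
$$
for all polynomials $P$ of degree at most $2\pi Rm/\lambda_1$ with $|P|\le1$ on $S$.
\end{lemma}
\begin{proof}
The polynomial $P$ is a sum of $O(m)$ spherical harmonics $Y$, each with $\|Y\|_\infty=O(m^{1/2})$ and with eigenvalue at most $(1+o(1))(2\pi m/\lambda_1)^2$. Put $u=Y\circ\Psi$. By Fourier inversion,
$$
\int\chi^2u\,d\nu=m^2\int_{\R^2}\widehat{\chi u}(m\zeta)\,\widehat{\chi\nu}(-m\zeta)\,d\zeta .
$$
The slow $\zeta$ contribute $O(m^{2-M})\|Y\|_\infty$. If $\zeta$ is not slow, then $|\zeta\cdot dz|>1/\lambda$ on $\supp\chi$. After the change of variables $\Psi$, Lemma~\ref{phase} applies with $T\asymp m|\zeta|$ and gives $\widehat{\chi u}(m\zeta)=O((m|\zeta|)^{-L})\|Y\|_\infty$. It remains to sum over $\chi$ and $Y$.
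\end{proof}

We will use twice Moser's construction~\cite{M}.

\medskip\noindent
{\bf Theorem C.} {\it Let $f>0$ be a smooth function on $S$ with mean value $1$, and let $\Delta u=f-1$. The time one map $\Psi$ of the vector field $\nabla u/((1-s)f+s)$, $0\le s\le1$, satisfies $\Psi^*\sigma=f\sigma$.}
\medskip

If $f\to1$ in $C^\infty$, then $\Psi\to\mathrm{id}$ in $C^\infty$. If $f\to1$ uniformly and $\nabla f$ stays bounded, then $f\to1$ in $C^{1/2}$. In that case $u\to0$ in $C^2$ by the Schauder estimates, and so $\Psi\to\mathrm{id}$ in $C^1$.

Our goal is the following statement.

\begin{proposition}\label{goal}
There exist a sphere $S$ and pairs $(z,\chi)$ as above with the following property. For each $M\ge7$ and all large $N$ there are an integer $m$ with $4\pi R^2m^2=N+O(m)$, an $N$-point set $X\subset S$ with mutual distances at least $(1-o(1))/(\lambda m)$, and a smooth function $h$, which is $O(1/m)$ together with each derivative, such that
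\begin{equation}\label{nu}
\nu=m^{-2}\sum_{x\in X}\delta_x-(1+h)\sigma
\end{equation}
satisfies \eqref{slow}.
\end{proposition}

This implies Theorem~\ref{main}. Indeed, $\pi c>\rho^2$, so we can choose $\rho<\lambda<\lambda_1<\sqrt{\pi c}$ with $\lambda<1.15$. If $t$ is large and $N\ge ct^2$, then $t\le2\pi Rm/\lambda_1$. Take $M=k+7$. By Theorem~C there is $\Psi\to\mathrm{id}$ with $(1+h)\sigma=h_0\Psi^*\sigma$ for a constant $h_0=1+o(1)$. Lemma~\ref{test} gives
$$
m^{-2}\sum_{x\in X}P(\Psi(x))=h_0\int_SP\sigma+O(m^{-k-3}).
$$
Divide this by the same relation for $P=1$. We see that the set $R^{-1}\Psi(X)\subset S^2$ has error $O(m^{-k-3})$, which is less than $t^{-k}$. Its mutual distances are at least $(1-o(1))\lambda^{-1}\sqrt{4\pi/N}>3N^{-1/2}$.

\section{Lattice atlases}\label{atlas}

On most of the sphere our points will be the preimage of $m^{-1}\Z^2$ under a chart. Such charts cannot be fitted together everywhere, so we allow finitely many exceptional rectangles. A {\it box} is a set $B\subset S$ which a chart $(x,y)$ maps onto a closed rectangle $I\times J$. It comes with a {\it core} $K$, corresponding to a closed rectangle $I'\times J'$ in the interior of $I\times J$.

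\begin{proposition}\label{prop-atlas}
There exist a sphere $S$, a finite nonempty family of disjoint boxes $B_i$ with cores $K_i$, an integer $m_0$, and an atlas of charts $\varphi$ on $S\setminus\bigcup K_i$ such that:\\
(i) the transition maps are locally of the form $\varphi\mapsto T\varphi+v$ with $T\in SL_2(\Z)$ and $v\in m_0^{-1}\Z^2$, and the atlas is closed under such maps;\\
(ii) $|k\cdot d\varphi|>1/\lambda$ for all $k\in\Z^2\setminus\{0\}$;\\
(iii) $1/\lambda<|dx|<\lambda$ on each box, and each point of $B_i\setminus K_i$ lies in the domain of a chart $\varphi$ with $\varphi_1=x$.
\end{proposition}

Fix $\lambda'\in(\rho,\lambda)$ and call a covector {\it admissible} if its length lies in $(1/\lambda',\lambda')$. A {\it lattice field} is a smooth family of lattices of covolume one in the cotangent planes. A {\it local basis} is a pair of smooth $1$-forms $(\omega^1,\omega^2)$ that generates these lattices and has $\omega^1\wedge\omega^2=\sigma$. Two local bases differ by a locally constant matrix in $SL_2(\Z)$. We first solve the topological part of the problem, in which the forms need not be closed.

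\begin{lemma}\label{field}
On the unit sphere there are $24$ disjoint boxes, on which $dx$ is admissible, and a lattice field outside the interiors of their cores such that:\\
(a) near each point of $B_i\setminus\mathrm{int}\,K_i$ there is a local basis with $\omega^1=dx$ and $d\omega^2=0$;\\
(b) near every point there is a local basis in which $\omega^1$ is admissible, and either $\omega^2$ is admissible or $d\omega^1=0$.
\end{lemma}
\begin{proof}
Consider pairs $(b_1,b_2)$ of admissible complex numbers with $\im(\bar b_1b_2)=1$, and let $\mathcal L$ be the open set of lattices generated by such pairs. A pair is determined by $\arg b_1$ and $\tau=b_2/b_1$. Since $|b_1||b_2|\ge1$, admissibility is equivalent to
$$
\im\tau>(\lambda')^{-2},\qquad|\tau|^2<(\lambda')^2\im\tau .
$$
These inequalities define a convex set. Hence two paths of pairs with the same endpoints are homotopic if $\arg b_1$ has the same increment along both.

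Take the hexagonal pair $b_1=\rho$, $b_2=\rho e^{i\pi/3}$, and the two consecutive paths
$$
(b_1,\ b_2-sb_1),\qquad\big(b_1+s(b_2-b_1),\ b_2-b_1\big),\qquad0\le s\le1 .
$$
All lengths that occur lie in $[1/\rho,\rho]$. The second path ends at $e^{i\pi/3}(b_1,b_2)$, so together they are homotopic to the rotation by $\pi/3$. Each of the two paths is a closed loop in $\mathcal L$ along which one basis vector of length $\rho$ stays fixed. We call such a loop, or its reverse, a {\it shear}. Thus a full rotation of the hexagonal lattice is homotopic in $\mathcal L$ to a product of twelve shears.

Outside two polar caps take the hexagonal lattice aligned with the meridians. In an orthonormal coframe on a cap, its boundary values form a full rotation. The homotopy therefore extends the field, with values in a compact subset of $\mathcal L$, to the cap with twelve punctures. Near a puncture $p$ we may assume that the lattice is generated by $b$ and $b'+gb$. Here $b,b'$ are constant in the coframe, $|b|=\rho$, and $g$ is an $\R/\Z$-valued function of degree $\pm1$ around $p$. Choose a chart with $dx=b$ and $dy=b'$ at $p$. Since $\mathcal L$ is open, a small change of the field makes it smooth and generated by $dx$ and $dy+g\,dx$ in a punctured disc $V$ around $p$, on which $dx$ is admissible.

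Inside $V$ condition (b) holds for every smooth $g$. Choose a box in $V\cup\{p\}$ with $p$ interior to its core. Let $g_0(x)$ rise smoothly from $0$ to $1$ on a compact subinterval of $\mathrm{int}\,I'$ and be locally constant elsewhere. Near $B\setminus\mathrm{int}\,K$ prescribe the value $\pm g_0(x)$ above the core and $0$ elsewhere. This is a smooth $\R/\Z$-valued function, locally independent of $y$, and for a suitable sign it has the same degree as $g$. So it can be joined to $g$ across an annulus in $V$. Now (a) holds as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-atlas}]
First we make the forms closed outside additional boxes. The support of $(d\omega^1,d\omega^2)$ is compact and misses the boxes of Lemma~\ref{field}. For small $\delta$ take a partition of unity $\psi_a$ on this support, subordinate to discs $U_a$ of radius $\delta$ with bounded overlap, such that $\nabla^j\psi_a=O(\delta^{-j})$. On each $U_a$ use a basis as in (b), taken from a fixed finite collection. By bounded overlap we can choose discs $D_{a,1},D_{a,2}$ of radius $c_0\delta$, with $c_0$ independent of $\delta$, whose tenfold enlargements lie in $U_a$ and are all disjoint.

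Subtract from $\psi_a\,d\omega^i$ a bump form in $D_{a,i}$ with the same integral, and apply the Poincar\'e lemma with compact supports at scale $\delta$. We obtain $1$-forms $\eta_a^i$ supported in $U_a$ such that
$$
\supp(\psi_a\,d\omega^i-d\eta^i_a)\subset D_{a,i},\qquad\eta_a^i=O(\delta),\qquad\nabla\eta_a^i=O(1).
$$
If $d\omega^1=0$ on $U_a$, we take $\eta_a^1=0$ and discard $D_{a,1}$. Put $\widetilde\omega=\omega-\sum_a\eta_a$, where the pairs $\eta_a$ transform under changes of basis as $\omega$ does. Both components of $\widetilde\omega$ are closed outside the discs $D_{a,i}$. On the enlargement of $D_{a,i}$ the component with index different from $i$ is closed, and it is within $O(\delta)$ of an admissible form. The form $\widetilde\omega^1\wedge\widetilde\omega^2$ equals $\sigma$ near the boundaries of the original boxes. So it extends to an area form $f\sigma$ on the sphere with $f=1+O(\delta)$ and $\nabla f=O(1)$.

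Near $D_{a,i}$ let $x$ be a primitive of the closed component. Define $y$ by $dx\wedge dy=f\sigma$, with $y=0$ on the geodesic through the centre orthogonal to the level line of $x$. At scale $\delta$ the map $(x,y)$ tends, as $\delta\to0$, to a linear map with singular values in $[1/\lambda',\lambda']$ and orthogonal rows. Hence there is a box for the form $f\sigma$ which lies in the enlargement of $D_{a,i}$ and contains $D_{a,i}$ in the interior of its core.

Next we make the periods rational. Cover the complement of the interiors of all cores by finitely many small sets with contractible intersections, and choose primitives $\varphi_a$ of $\widetilde\omega$ on them. Then $\varphi_a=T_{ab}\varphi_b+v_{ab}$ with $T_{ab}\in SL_2(\Z)$ and constant $v_{ab}\in\R^2$. The vectors $v_{ab}$ satisfy the cocycle relations $v_{ac}=v_{ab}+T_{ab}v_{bc}$. They also satisfy one relation for each box, saying that the coordinate with differential $dx$ is single valued around it. All these are homogeneous linear equations with integer coefficients, so there is an arbitrarily close rational solution $v'_{ab}$. With a partition of unity $\psi'_c$ for the cover put
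$$
\varphi'_a=\varphi_a+\sum_c\psi'_c\,(v'_{ac}-v_{ac}).
$$
Then $\varphi'_a=T_{ab}\varphi'_b+v'_{ab}$. The change is arbitrarily small in $C^\infty$. So the new coordinates $x$ and the new area form $d\varphi'_1\wedge d\varphi_2'$ extend into the cores as small perturbations of the old ones. After slightly shrinking the boxes and enlarging the cores, we again have boxes for the new area form. We still denote this form by $f\sigma$, and the bounds on $f$ persist.

Finally, Theorem~C carries $f\sigma$ to the area form of a round sphere $S$ of the same total area, by a map that changes lengths by a factor $1+o(1)$ as $\delta\to0$. Transport everything to $S$, and let $m_0$ be a common denominator of the $v'_{ab}$. For small $\delta$ we get (i) and (iii). By (b), at each point the lattice $\{k\cdot d\varphi\}$ has a primitive vector $b$ with $1/\lambda<|b|<\lambda$. A lattice vector that is not a multiple of $b$ has length at least $1/|b|$. This gives (ii).
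\end{proof}

\section{Quadratures on the line with prescribed mean weights}\label{line}

Inside a box the rows will be curves $x=\xi_j$ carrying points with density $w_j$. At each height the pairs $(\xi_j,w_j)$ must form a quadrature on the line for frequencies up to $1-\gamma$. The integral of $w_j$ along the row is dictated, modulo integers, by the atlas. To first order only the frequencies up to $\gamma$ of the sequence $w_j$ can be varied, while we have to prescribe all of them. The next proposition shows that this is possible on average.

\begin{proposition}\label{rows}
Fix $\gamma\in(0,1/2)$, $M\in\N$, $C_0>0$, and a compact interval $I'$. Let $\chi_0\ge0$ be a smooth function equal to $1$ near $I'$ and supported in the interior of a compact interval $I^+$. Let $m$ be large, and let $(\theta_j)_{j\in\Z}$ be real numbers with $|\theta_j|\le C_0$ and $\theta_j=0$ for $j\notin mI'$. Then there are smooth real functions $\xi_j(s)$, $w_j(s)$, and $b(s)$ on $\R$ such that, uniformly in $j$, $s$, and $\theta$:\\
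(i) $b$ is supported in $(0,1)$, and $\xi_j=j$, $w_j=1$ unless $j\in mI^+$ and $s\in(0,1)$;\\
(ii) $\xi_j-j$, $w_j$, $b$, and each of their derivatives are $O(1)$, while $w_j=1+o(1)$ and $\xi_{j+1}-\xi_j=1+o(1)$;\\
(iii) $m\int_0^1(w_j-1)\,ds=\theta_j$;\\
(iv) for $|\alpha|\le1-\gamma$,
$$
\sum_j\big(w_je^{-2\pi i\alpha\xi_j}-e^{-2\pi i\alpha j}\big)=\frac{b(s)}m\int\chi_0(x/m)e^{-2\pi i\alpha x}dx+O(m^{-M}).
$$
\end{proposition}

The {\it spectrum} of a function is the support of its Fourier transform, and $D=\frac1{2\pi i}\frac d{dx}$. Suppose $\xi$ is a diffeomorphism of $\R$ such that $\xi(u)-u$ is a Schwartz function, and take $\xi_j=\xi(j)$, $w_j=\xi'(j)$. By Poisson summation the left side of (iv) equals
\begin{equation}\label{poisson}
\sum_{q\in\Z}\int\big(\xi'(u)e^{-2\pi i\alpha\xi(u)}-e^{-2\pi i\alpha u}\big)e^{2\pi iqu}du .
\end{equation}
The term $q=0$ vanishes by a change of variables. The following lemma gives a family for which all terms vanish. Its first assertion is the classical property of Clark measures.

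\begin{lemma}\label{clark}
Let $f$ be a Schwartz function with spectrum in $[0,\gamma]$ and $\|f\|_\infty\le1/20$. Let $\xi$ be the inverse of
$\phi(x)=x-\frac1\pi\im\log(1+f(x))$. Then \eqref{poisson} vanishes for $|\alpha|\le1-\gamma$, and
\begin{equation}\label{series}
\xi'-1=\sum_{a+b\ge1}\binom Da\binom{-D}b\big(f^a\bar f^{\,b}\big),
\end{equation}
where the sum is over $a,b\ge0$. The $(a,b)$ term is at most $(8\|f\|_\infty)^{a+b}$ in modulus.
\end{lemma}
\begin{proof}
Bernstein's inequality gives $\phi'>1/2$, and $e^{2\pi i\phi}=e^{2\pi ix}(1+\bar f)/(1+f)$. After the substitution $u=\phi(x)$, the $q$th term of \eqref{poisson} becomes the Fourier transform at $\alpha$ of
$$
e^{2\pi iqx}\big((1+\bar f)^q(1+f)^{-q}-1\big).
$$
For $q\ge1$ this integrable function has spectrum in $[q(1-\gamma),\infty)$, as one sees by expanding in powers of $f$ and $\bar f$. The case $q\le-1$ is conjugate. This proves the first claim.

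The same substitution gives, for every real $\alpha$,
$$
\int(\xi'(u)-1)e^{-2\pi i\alpha u}du=\int e^{-2\pi i\alpha x}\big((1+f)^\alpha(1+\bar f)^{-\alpha}-1\big)dx .
$$
By the binomial series, the two sides of \eqref{series} have the same Fourier transform, provided that the right side converges in $L^1$. Put $n=a+b$. The function $f^a\bar f^{\,b}$ has spectrum in $[-n,n]$. On such functions, by Bernstein's inequality, the operator $\binom Da\binom{-D}b$ has norm at most $\binom{n+a}a\binom{n+b}b\le8^n$ in both $L^1$ and $L^\infty$. This gives the convergence and the last claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rows}]
Choose an integer $n>1/\gamma$ and put
$$
\beta=\frac{\gamma}{2M+4},\qquad Q=4n(M+4),\qquad\epsilon=m^{-1/(4n)},
$$
so that $\epsilon^Q=m^{-M-4}$. We say that a function on $\R$, or a sequence on $\Z$, has {\it size} $\tau$ if for every $L$ it is $O\big(\tau(1+\dist(x,mI'))^{-L}\big)$. Size is preserved by Fourier multipliers with fixed symbols in $C_c^\infty$, and hence by differentiation of functions with bounded spectrum. We call a real function {\it low} if its spectrum lies in $[-\beta,\beta]$ and for every $L$ it is $O\big(m^{-1}(1+\dist(x,m\supp\chi_0))^{-L}\big)$.

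Let $\chi$ be obtained from $\chi_0(x/m)$ by an even real multiplier which equals $1$ near $0$ and is supported in $|\alpha|\le\beta/(4Q)$. Then $\chi(x)-\chi_0(x/m)$ is $O(m^{-L}(1+|x|/m)^{-L})$ for every $L$. In particular, if $g$ has size $\tau$, then $(\chi^{n-1}-1)g$ has size $\tau m^{-L}$ for every $L$.

We reserve finitely many disjoint subintervals of $(0,1)$. Their number will depend only on $\gamma$ and $M$. On each of them the nodes and weights leave the trivial values $(j,1)$ and return to them. Their contributions to $\int(w_j-1)\,ds$ simply add up.

\smallskip
{\it The high frequencies.} Let $e$ be a real sequence of size $\tau\le1/m$. We claim that, using a fixed number of subintervals on which the left side of (iv) vanishes, we can produce the contribution
\begin{equation}\label{round}
e_j+H(j)+e'_j+O(\epsilon^Q),
\end{equation}
where $H$ is low and $e'$ is real of size $\tau\epsilon^2$.

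Take a fixed real Schwartz function $\Phi$ with spectrum in $[-2/3,2/3]$, $\Phi(0)=1$, and $\Phi(j)=0$ for all other integers $j$. The function $E=\sum_je_j\Phi(\cdot-j)$ has size $\tau$ and interpolates $e$. A fixed partition of unity in the frequency variable gives a finite decomposition
$$
E=E_0+2\re\sum_pE_p .
$$
Here $E_0$ is low, and $E_p$ has size $\tau$ and spectrum within $\beta/(4n)$ of a point $\alpha_p\in[\beta/2,2/3]$. It is enough to produce $2\re E_p$ for one $p$, up to errors of the kind allowed in \eqref{round}.

Take $Q$ subintervals of equal length, indexed by the $Q$th roots of unity $\zeta$. On each of them let $r(s)$ be a translate of one fixed nonzero bump function with $0\le r\le1$, and put $c_l=\int r^l\,ds>0$. Let $\kappa=\alpha_p/n$ and
$$
g=\frac{e^{-2\pi i(n-1)\kappa x}}{Qnc_n\epsilon^{n-1}}\binom Dn^{-1}E_p .
$$
This makes sense because $\binom\alpha n\ne0$ for $0<\alpha<1$. The function $g$ has size $\tau\epsilon^{1-n}\le m^{-3/4}$, and its spectrum is within $\beta/(4n)$ of $\kappa$. On the subinterval with index $\zeta$ apply Lemma~\ref{clark} to $r(s)f_\zeta$, where
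$$
f_\zeta=\zeta\,\epsilon\,\chi(x)e^{2\pi i\kappa x}+\zeta^{1-n}g(x).
$$
The spectrum of $f_\zeta$ lies in $(0,\gamma)$, and $f_\zeta=O(\epsilon)$. By \eqref{series}, the total contribution is the value at $j$ of
\begin{equation}\label{expand}
\sum_{1\le a+b<Q}c_{a+b}\binom Da\binom{-D}b\sum_\zeta f_\zeta^a\bar f_\zeta^{\,b}+O(\epsilon^Q).
\end{equation}
The finite sum is real. We sort its terms by their degree in $g$ and $\bar g$.

Terms of degree zero survive the summation over $\zeta$ only if $a=b$. They are bounded multiples of $\binom Da\binom{-D}a\chi^{2a}$ with $a\ge1$. Each such expression involves a derivative of $\chi$, so these terms are low.

Consider a term of degree one that contains $g$, together with $a'$ copies of the first summand of $f_\zeta$ and $b'$ copies of its conjugate. It survives only if $a'-b'\equiv n-1\pmod Q$. As $Q>2n$, either $(a',b')=(n-1,0)$ or $a'+b'\ge n+1$. The first case gives
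$$
Qnc_n\epsilon^{n-1}\binom Dn\big(\chi^{n-1}e^{2\pi i(n-1)\kappa x}g\big),
$$
which is $E_p$ up to a function of size $\tau\epsilon^2$. The second case gives terms of size $\epsilon^{n+1}\tau\epsilon^{1-n}=\tau\epsilon^2$. The terms containing $\bar g$ are the conjugates of these.

Terms of degree at least two have size $\tau^2\epsilon^{2-2n}\le\tau m^{-1/2}\le\tau\epsilon^2$. The claim is proved.

Apply the claim to $e_j=\theta_j/m$, then to $-e'$, and so on, $Q/2$ times in all. We arrive at
\begin{equation}\label{rest}
\theta_j/m=(\text{contribution obtained so far})+H(j)+O(m^{-M-4})
\end{equation}
with a low function $H$. On all the subintervals used so far, the implicit function theorem shows that $\xi_j-j$, $w_j-1$, and their derivatives in $s$ are $O(\epsilon)$.

\smallskip
{\it The low frequencies.} Choose $b_0=O(1)$ so that $H-b_0\chi/m$ has integral zero, and let $F$ be its primitive vanishing at $\pm\infty$. Then $F$ has spectrum in $[-\beta,\beta]$ and decays rapidly away from $m\supp\chi_0$. Moreover, $F=O(1)$, $F'=O(1/m)$, and $\|F\|_1=O(m)$. We use two more subintervals, with bump functions $r$ of integral one.

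On the first of them take $\xi(u)=u+r(s)F(u)$, $\xi_j=\xi(j)$, and $w_j=\xi'(j)$. For $q\ne0$ the $q$th term of \eqref{poisson} is
$$
\int\big((1+rF')e^{-2\pi i\alpha rF}-1\big)e^{2\pi i(q-\alpha)u}du .
$$
Move the contour to $\im u=\mathrm{sgn}(q)\,(\log m)/(4\pi\beta)$. Since $F$ has exponential type at most $2\pi\beta$, the supremum and $L^1$ norms of $F$ and $F'$ grow by a factor at most $m^{1/2}$. In particular $\im F=o(1)$ on the new line, and the first factor of the integrand has $L^1$ norm $O(m^{3/2})$ there. As $|q-\alpha|\ge\gamma|q|$, the second factor is at most $m^{-(M+2)|q|}$. So \eqref{poisson} is $O(m^{-M})$.

On the second subinterval take $\xi_j=j$, $w_j=1+r(s)b_0\chi(j)/m$, and $b(s)=b_0r(s)$. Here (iv) follows from Poisson summation, because $\chi$ has spectrum in $(-\gamma,\gamma)$. Everywhere else put $b=0$. The two subintervals together contribute exactly $H(j)$.

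\smallskip
{\it Truncation.} For $j\notin mI^+$, the differences $\xi_j-j$ and $w_j-1$ are $O(m^{-L}(1+|j|/m)^{-L})$ for every $L$, since this is true of all the functions $f_\zeta$, $F$, $\chi$ and their derivatives near $j$. Reset these nodes and weights to $(j,1)$. For $j\in mI^+$ add to $w_j$ a fixed bump function times a number $O(m^{-M-4})$ which removes the last term of \eqref{rest}. Both changes preserve (ii) and (iv), and now (i) and (iii) hold. Proposition~\ref{rows} is proved.
\end{proof}

\section{Proof of Theorem 1}\label{proof1}

By Section~\ref{fourier} it suffices to prove Proposition~\ref{goal}. Take the sphere, the boxes, and the atlas from Proposition~\ref{prop-atlas}. For each box fix $\chi_0$ and $I^+\subset\mathrm{int}\,I$ as in Proposition~\ref{rows}, and let $K^+$ correspond to $I^+\times J'$. Choose finitely many pairs $(z,\chi)$ with $\sum\chi^2=1$ so that each is of one of two kinds. Either $z$ belongs to the atlas and $\supp\chi$ misses all the sets $K^+$, or $z=(x,y)$ is the chart of a box and $\supp\chi$ lies in its interior.

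In a box we have $|\partial/\partial y|=|dx|$, because the chart preserves area. If $(\alpha,\eta)$ is slow, then at some point $|\eta|\le|dx|/\lambda$ and $|\alpha||dx|\le1/\lambda+|\eta||dy|$. So by Proposition~\ref{prop-atlas}\,(iii) there is $\gamma\in(0,1/2)$ such that all slow vectors in box charts satisfy
\begin{equation}\label{margin}
|\eta|\le1-2\gamma,\qquad\text{and}\qquad|\alpha|\le1-2\gamma\ \text{ if }\ |\eta|\le\gamma .
\end{equation}

Given $N$, choose a multiple $m$ of $m_0$ with $4\pi R^2m^2=N+O(m)$. The condition $\varphi\in m^{-1}\Z^2$ does not depend on the chart of the atlas. Outside the boxes let $X$ consist of the points that satisfy it, and put $h=0$.

Now consider a box. A chart of the atlas with $\varphi_1=x$ has $\partial\varphi_2/\partial y=1$, so locally $\varphi_2=y+g(x)$. Continuing such charts along the strips below and above the core, we get two functions $g^-$ and $g^+$ on $I$. Over $I\setminus I'$ the two strips are joined outside the core. Hence $g^+-g^-$ is there locally of the form $kx+l$ with $k\in\Z$ and $l\in m_0^{-1}\Z$. We can therefore choose bounded numbers
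\begin{equation}\label{theta}
\theta_j\equiv mg^+(j/m)-mg^-(j/m)\pmod1,\qquad j\in mI,
\end{equation}
with $\theta_j=0$ for all $j\notin mI'$.

Write $J'=[y_0,y_0+\ell]$ and apply Proposition~\ref{rows} to $\theta_j/\ell$. Use the coordinates $u=mx$, $v=my$, and regard $\xi_j$, $w_j$, $b$ as functions of $v$ through $s=(v/m-y_0)/\ell$. Put
$$
\Phi_j(v)=v+mg^-(j/m)+\int_{-\infty}^v(w_j-1),\qquad h=\frac{b}{m}\,\chi_0(x),
$$
and define
\begin{equation}\label{points}
X\cap B=\{(u,v):\ u=\xi_j(v)\ \text{and}\ \Phi_j(v)\in\Z\ \text{for some }j\}.
\end{equation}
Above the core $\Phi_j(v)=v+mg^-(j/m)+\theta_j$. By \eqref{theta}, outside an $O(1/m)$ neighbourhood of $K^+$ the set \eqref{points} is given by the condition $\varphi\in m^{-1}\Z^2$.

Let us verify \eqref{slow} for the measure \eqref{nu}. If $z$ belongs to the atlas, Poisson summation gives
$$
\widehat{\chi\nu}(m\zeta)=\sum_{k\in\Z^2\setminus\{0\}}\widehat\chi\big(m(\zeta+k)\big).
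$$
By Proposition~\ref{prop-atlas}\,(ii), the compact set of slow vectors contains no nonzero integer point. So the sum is $O(m^{-L})$ for every $L$.

If $z$ is the chart of a box and $\zeta=(\alpha,\eta)$ is slow, we apply Poisson summation along each row. Since $\Phi_j'=w_j$, we get
\begin{align}
m^2\,\widehat{\chi\nu}(m\zeta)={}&\sum_j\sum_{q\in\Z}\int\chi\Big(\frac{\xi_j}m,\frac vm\Big)w_j\,e^{2\pi i(q\Phi_j-\alpha\xi_j-\eta v)}dv\label{box}\\
&-\iint\chi\Big(\frac um,\frac vm\Big)(1+h)\,e^{-2\pi i(\alpha u+\eta v)}du\,dv.\notag
\end{align}
The derivative of the phase $q\Phi_j-\alpha\xi_j-\eta v$ is $qw_j-\eta+O(1/m)$. Suppose that $q\ne0$ or $|\eta|\ge\gamma$. By \eqref{margin} and $w_j=1+o(1)$, this derivative is at least a constant multiple of $1+|q|$ in modulus. Each further differentiation of it, or of the amplitude, gains a factor $1/m$. Integration by parts shows that such a term is $O(m^{-L}(1+|q|)^{-2})$ for every $L$. There are $O(m)$ rows, so all these terms are negligible. For $|\eta|\ge\gamma$ the last integral in \eqref{box} is negligible for the same reason.

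It remains to treat the terms with $q=0$ and the last integral when $|\eta|<\gamma$. Then $|\alpha|\le1-2\gamma$. Fix $v$ and put $\psi(u)=\chi(u/m,v/m)e^{-2\pi i\alpha u}$. The function $\widehat\psi$ has bounded $L^1$ norm, and outside $[-1+\gamma,1-\gamma]$ it is $O(m^{-L}(1+|\cdot|)^{-L})$. By Fourier inversion, Proposition~\ref{rows}\,(iv), and Poisson summation,
$$
\sum_jw_j\psi(\xi_j)=\sum_j\psi(j)+\int h\psi\,du+O(m^{-M})=\int(1+h)\psi\,du+O(m^{-M}).
$$
Integrating over $v$, we find that \eqref{box} is $O(m^{1-M})$. Thus \eqref{slow} holds.

Next we adjust the number of points. Proposition~\ref{rows}\,(iii) and (iv) with $\alpha=0$ give $m^2\int_Bh\,\sigma=\sum_j\theta_j+o(1)$ for each box. Lemma~\ref{test} with $P=1$ and $M\ge7$ then yields
$$
|X|=4\pi R^2m^2+\sum_{\text{boxes}}\sum_j\theta_j+o(1).
$$
So $N-|X|$ is an integer of order $O(m)$. The interval $mI'$ of the first box contains at least a constant multiple of $m$ integers. We can therefore add bounded integers with sum $N-|X|$ to the corresponding $\theta_j$. This preserves \eqref{theta}, and repeating the construction we obtain exactly $N$ points.

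Finally, we check the separation. It is enough to consider pairs of points at distance $O(1/m)$. A planar lattice of covolume one is congruent to its dual. So where $X$ is given by the atlas, Proposition~\ref{prop-atlas}\,(ii) bounds the distances below by $(1-o(1))/(\lambda m)$. In a box, two such points on different rows have $u$-coordinates differing by at least $1-o(1)$, and $|dx|<\lambda$. For two such points on the same row, the $v$-coordinates differ by at least $1-o(1)$ and the $u$-coordinates by $o(1)$, and $|\partial/\partial y|>1/\lambda$. In both cases we get the same bound. Proposition~\ref{goal} and Theorem~\ref{main} are proved. \qed

\section{Proof of Theorem 2}\label{proof2}

Fix a small $\epsilon>0$ and put $T=(1-2\epsilon)t/(2\pi)$ and $N=|X_t|$. On a small cap of the unit sphere choose a chart $z$ with $|\zeta\cdot dz|\le(1+\epsilon)|\zeta|$ for all $\zeta$. Let $\psi\ge0$ be a nonzero smooth function supported in this cap, and put
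$$
A(\zeta)=\sum_{x\in X_t}\psi(x)e^{-2\pi iT\zeta\cdot z(x)} .
$$
For $|\zeta|\le1$ the phase has gradient of length at most $(1-\epsilon)t$. Apply Lemma~\ref{phase} to the zonal harmonics of degree $l>t$. It shows that the component of degree $l$ of $\psi e^{-2\pi iT\zeta\cdot z}$ is $O(l^{-L})$ for every $L$. So this function is within $O(t^{-2})$ of a polynomial of degree at most $t$, and
$$
A(\zeta)=\frac N{4\pi}\widehat\psi(T\zeta)+O(Nt^{-2}),\qquad|\zeta|\le1 .
$$
Similarly $\sum_{x\in X_t}\psi(x)^2=(1+o(1))\frac N{4\pi}\|\psi\|_2^2$. With $f$ from Theorem~B we obtain
\begin{align*}
\sum_{x\in X_t}\psi(x)^2&\le\sum_{x,y\in X_t}\psi(x)\psi(y)\widehat f\big(T(z(x)-z(y))\big)=\int f(\zeta)|A(\zeta)|^2d\zeta\\
&\le\int_{|\zeta|\le1}f(\zeta)|A(\zeta)|^2d\zeta=\Big(\frac2{\sqrt3}+o(1)\Big)\frac{N^2\|\psi\|_2^2}{(4\pi T)^2}.
\end{align*}
Hence $N\ge(1-o(1))\,2\sqrt3\,\pi T^2=(1-o(1))(1-2\epsilon)^2\frac{\sqrt3}{2\pi}t^2$. Letting $\epsilon\to0$ finishes the proof. \qed

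\end{document}
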